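\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}

\title{Outer billiard outside regular polygons:\\ a short proof by visible sides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bedaride and Cassaigne determined the language and the complexity of the outer billiard outside the regular polygons with $3,4,5,6$ and $10$ sides. We give a short self-contained proof which treats the five polygons together. It also gives an error term for the pentagon, the constant for the decagon, and a correction to their formula for the triangle.
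\end{abstract}

\tableofcontents

\section{Introduction}
The outer billiard map of a convex table reflects an exterior point in the point where one of its two tangent lines touches the table. Moser \cite{Mos} popularized it as a model for questions of stability. When the table is a regular polygon, all orbits are bounded \cite{VS,GS}. An orbit can be coded by the vertices it uses, and one asks which words occur and how many there are of each length.

Tabachnikov \cite{Ta} discovered a self-similarity for the regular pentagon. Building on it, Bedaride and Cassaigne \cite{BC} answered both questions for the regular polygons with $3,4,5,6$ and $10$ sides. They find the return maps one polygon at a time. For the pentagon they use Tabachnikov's theorem, compute centers of composed rotations, glue invariant rings, and sort the bispecial words into $24$ families by studying five overlapping languages.

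We reprove their results by recording, instead of the position of a point, \emph{which sides of an auxiliary polygon it sees}. These sides form an arc of a cyclic group, and a rotation of the polygon translates the arc. Return maps can then be read from additions of small integers. One lemma gives the inductions for all the polygons, near the table as well as far from it, and the same device gives the self-similarity. All the return words are built from blocks $dc^e$, where $c,d$ are letters. Hence one lemma on words replaces the classification of bispecial words. The proofs use no outside result, and the figures are only illustrations.

\section{Overview of the paper}
Sections \ref{secouter} to \ref{secsimpl} define the map and its coding. Section \ref{secback} discusses earlier work and Section \ref{secres} states the two theorems. The geometry is in Sections \ref{secind} and \ref{sectab}, and the languages are deduced in Section \ref{seclang}. Section \ref{secbisp} contains the lemma on words, from which Section \ref{seccomp} derives the complexities.

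\section{Outer billiard}\label{secouter}
All our polygons have algebraic vertices, and all our similarities have algebraic coefficients. We follow only the orbits of \emph{generic} points, those which lie on no line through two algebraic points. Such orbits never meet a discontinuity. No finite itinerary is lost, because the points having it form an open set.

Let $P$ be a regular $k$-gon and $m=\lceil k/2\rceil$. Number the sides clockwise by $\mathbb Z/k\mathbb Z$, and let $R$ be the rotation of $P$ which adds $1$ to these numbers.

\begin{definition}
A point \emph{sees} a side if the line of that side separates it from the interior of $P$. Its \emph{view} is the set of sides it sees.
\end{definition}

The view of an exterior point is a nonempty arc of $\mathbb Z/k\mathbb Z$. It has at most $m$ elements, since the corresponding outward normals lie in an open half-plane. The points whose view begins at a given side $a+1$ form a \emph{sector}. On this sector, the outer billiard map $T$ is the half-turn about the common vertex of the sides $a$ and $a+1$. The point $Tz$ sees $a$ and does not see $a+1$. So its view is
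\[
[a+1-j,\,a]\qquad\text{for some } j\in\{1,\dots,m\}.
\]

\begin{definition}
This integer $j$ is the \emph{letter} of $z$. The \emph{sector map} is $\hat Tz=R^jTz$.
\end{definition}

The point $\hat Tz$ has view $[a+1,a+j]$. The map $\hat T$ is a bijection of the sector, because it is the quotient of $T$ by the rotations of $P$.

\section{Symbolic dynamics}\label{secsymb}
\subsection{Words}
We write $\eps$ for the empty word, $|w|$ for the length of $w$, and $|w|_c$ for the number of letters $c$ in $w$. An exponent applies to one letter unless there are parentheses, so $21^3=2111$. Sequences are two-sided and considered up to shift, and $z^\omega$ is the periodic sequence with period $z$.

The language $L(X)$ of a set $X$ of sequences is the set of their finite factors. A set $Z$ of words \emph{generates} $X$ if $L(X)=L(\{z^\omega:z\in Z\})$. In that case $h(Z)$ generates $h(X)$ for every substitution $h$.

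\subsection{Coding}
The \emph{code} of $z$ is the sequence of the letters of the points $\hat T^nz$, $n\in\mathbb Z$. Let $X^k$ be the set of codes. By similarity, it does not depend on the regular $k$-gon, on the sector, or on the orientation of the plane. We put
\[
X^k_j=X^k\cap\{j,j+1\}^{\mathbb Z}\qquad(1\le j<m).
\]
The \emph{complexity} $p_k(n)$ is the number of words of length $n$ in $L(X^k)$.

A letter counts the sides between two successive vertices used by an orbit of $T$. Thus $L(X^k)$ is the language called $L'$ in \cite{BC}, and the coding by vertices has complexity $k\,p_k(n-1)$. By affine invariance, the case $k=3$ covers all triangles.

\section{Simplification of the problem}\label{secsimpl}
Let $\zeta=e^{2\pi i/k}$. Place $P$ below the real axis, with side $0$ equal to $[-\zeta,0]$ and side $1$ equal to $[0,1]$. Then $Rz=\bar\zeta z+1$. We work in the sector of views beginning at $1$,
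\[
V=\{0<\arg z<2\pi/k\}=\{\operatorname{Im}z>0>\operatorname{Im}Rz\},
\]
where $Tz=-z$. Put $F_jz=R^j(-z)$ and $R'z=\bar\zeta z-1$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item The letter of $z\in V$ is the only $j$ modulo $k$ such that $F_jz\in V$, and then $\hat Tz=F_jz$.
\item We have $F_{j+1}=RF_j=F_jR'$. Both $R$ and $R'$ map the line $\zeta\mathbb R$ onto $\mathbb R$.
\item For $1\le j<m$, the map $F_j$ is a rotation of angle $\pi-2\pi j/k$ about a point $O_j\in V$ on the bisector of $V$. In particular $j^\omega\in X^k$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first point restates the definitions. The second follows from $-R'z=R(-z)$ and the formulas for $R,R'$. Solving $F_jz=z$ gives
\[
O_j=\frac{1-\bar\zeta^j}{(1+\bar\zeta^j)(1-\bar\zeta)}=\frac{\tan(\pi j/k)}{2\sin(\pi/k)}\,e^{i\pi/k}.
\]
The points close to $O_j$ have code $j^\omega$.
\end{proof}

Let $K=k$ if $k$ is even and $K=2k$ if $k$ is odd, and let $N=K/2+K/k$. The outward normals of $V$ have arguments $\pi/2+2\pi/k$ and $-\pi/2$, which differ by $2\pi N/K$. This allows the following definition.

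\begin{definition}
For $1\le j<m$, let $Q_j$ be the regular $K$-gon with center $O_j$ whose side $0$ lies on $\zeta\mathbb R$ and whose side $N$ lies on $\mathbb R$, the numbering being clockwise.
\end{definition}

We shall constantly use the following fact: \emph{a point is in $V$ if and only if it sees neither side $0$ nor side $N$ of $Q_j$.}

\section{Background}\label{secback}
Gutkin and Tabachnikov \cite{GT} proved that the complexity has a polynomial upper bound for every regular polygon, and has quadratic order for lattice polygons. The sector map, and the results of the next section except as noted there, are due to Bedaride and Cassaigne. We refer to the arXiv text of \cite{BC}, and have not compared it with the journal version.

Several of our ingredients are known. The polygon $Q_{m-1}$ belongs to the classical necklace around the table \cite{GS,Ta,BKRT}, and the points $O_j$ are the centers of Hughes's first family \cite{Hu}. The return map in the first part of Proposition \ref{induction} appears case by case in \cite{BC}. Rukhovich computes it for the decagon in \cite{Ru1}, and relates the $k$-gon to the $2k$-gon for odd $k$ in \cite{Ru2}. Proposition \ref{self} is a form of Tabachnikov's self-similarity \cite{Ta}. The index of a word, and the idea of following bispecial words through a substitution, come from Cassaigne \cite{Ca}; see also \cite{Kl}.

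What we add is the computation of all the return maps by views, the observation that the same induction works on both sides of $Q_{m-1}$, and the single formula of Lemma \ref{transfer}.

\section{Results}\label{secres}
\subsection{Languages}
\begin{definition}
Following \cite{BC}, let $\sigma,\psi,\xi$ be the endomorphisms of the free group on $1,2,3$ given by
\[
\begin{array}{c|ccc}
&1&2&3\\\hline
\sigma&1121211&111&3\\
\psi&2232232&232&2^{-1}\\
\xi&23222&2&3
\end{array}
\]
We also use the substitutions
\[
\tau(j)=1^22^{9-3j}\ \ (j\le2),\qquad g_{10}(j)=34^{3-j}\ \ (j\le3),\qquad h_{10}(j)=54^{5-j}\ \ (j\le5).
\]
\end{definition}

The map $\psi$ preserves the monoid generated by $1$, $2$ and $23$, so no inverse letter survives in the words below.

\begin{theorem}\label{languages}
The set $X^k$ is generated by the following words, where $n,t\ge0$.
\begin{itemize}
\item Triangle: $1(21)^n$ and $1(21)^n1(21)^{n+1}$.
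\item Square: $12^n$.
\item Regular hexagon: $1$, $23^n$ and $23^n23^{n+1}$.
\item Regular pentagon: $\psi^t(2)$, $\psi^t(2223)$, $\psi^t(y)$ and $\psi^t\xi(y)$, where $y$ is $\sigma^n(1)$ or $\sigma^n(12)$.
\item Regular decagon: $h_{10}^t(3)$, $h_{10}^t(4)$, $h_{10}^t(z)$ and $h_{10}^tg_{10}(z)$, where $z$ is $\tau^n(1)$ or $\tau^n(2)$.
\end{itemize}
\end{theorem}

\subsection{Complexity}
\begin{theorem}\label{complexity}
For all $n\ge0$,
\begin{gather*}
p_3(n)=\Big\lfloor\frac{5n^2+22n+29}{24}\Big\rfloor,\qquad
p_4(n)=\frac12\Big\lfloor\frac{(n+2)^2}{2}\Big\rfloor,\\
p_6(n)=\Big\lfloor\frac{5n^2+16n+15}{12}\Big\rfloor.
\end{gather*}
Moreover
\[
p_5(n)=\frac\beta2\,n^2+O(n\log n),\qquad p_{10}(n)=\beta n^2+O(n\log n),
\]
where $\beta\approx1.06$ is given by
\begin{align*}
\beta=\frac{14}{15}&+\sum_{n\ge0}\Big(\frac7{36\cdot6^n+14-(-1)^n}+\frac7{96\cdot6^n+14+2(-1)^n}\Big)\\
&-\sum_{n\ge0}\Big(\frac7{96\cdot6^n+14-5(-1)^n}+\frac7{156\cdot6^n+14+5(-1)^n}\Big).
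\end{align*}
\end{theorem}

\begin{remark}
For the triangle, \cite{BC} states $p_3(n)=(5n^2+14n+f(r))/24$, where $r=n\bmod12$ and $f(3)=9$. This gives $p_3(3)=4$. However, the five words $111$, $112$, $121$, $211$, $212$ occur in $1^\omega$ and $(12121)^\omega$. So the lower order terms of that formula are incorrect, and we have replaced them. The formulas for the square and the hexagon, and the number $\beta$, are those of \cite{BC}. The error terms and the value of the constant for the decagon are not given there.
\end{remark}

\section{Induction}\label{secind}
In this section $k\ge3$ is arbitrary. Put $c=m-1$, $Q=Q_c$ and $\rho=F_c$. Views refer to $Q$, and $\ell_n$ is the line of its side $n$. The rotation $\rho$ has angle $2\pi/K$, so it subtracts $1$ from views.

The sides $0$ and $N$ split the other sides of $Q$ into two arcs, see Figure \ref{fig}. To treat both at once, let
\[
(a,b,d)=(0,N,c+1)\qquad\text{or, if $k\ge5$,}\qquad(a,b,d)=(N,K,c-1).
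\]
Upper signs refer to the first choice and lower signs to the second. The arc $[a+1,b-1]$ has
\[
\nu=\nu_\pm=K/2-1\pm K/k
\]
elements. We regard $Q$ as a billiard table too. Let $W$ be its sector of views beginning at $a+1$, let $s$ be the half-turn about $\ell_a\cap\ell_{a+1}$, and let $\hat T_Q$ be the sector map of $W$. We call its letters \emph{$Q$-letters}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.8]
\filldraw[fill=gray!40] (0,0)--(1,0)--(1.309,-.951)--(.5,-1.539)--(-.309,-.951)--cycle;
\node at (.5,-.7){$P$};
\draw (5,0)--(0,0)--(72:4.7);
\begin{scope}[shift={(2.118,1.539)}]
\foreach \n in {0,...,9}{
\draw ({180-36*\n}:1.618)--({144-36*\n}:1.618);
\node at ({162-36*\n}:1.3){\scriptsize\n};}
\node at (0,0){$Q$};
\end{scope}
\draw[dashed] (72:2.618)--++(36:3.4);
\draw[dashed] (72:1)--(1.618,0);
\node at (.55,.33){\bf1};
\node at (4.5,2){\bf2};
\node at (2,4){\bf3};
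\end{tikzpicture}
\qquad
\begin{tikzpicture}[scale=3.7]
\fill[gray!40] (.809,.588)--(.5,.363)--(.691,.2245)--cycle;
\draw (1.75,0)--(0,0)--(36:1.75);
\begin{scope}[shift={(1.118,.3633)}]
\foreach \n in {0,...,9}{
\draw ({144-36*\n}:.382)--({108-36*\n}:.382);
\node at ({126-36*\n}:.31){\scriptsize\n};}
\node at (0,0){$Q_2$};
\end{scope}
\draw[dashed] (36:1)--(.618,0);
\draw[dashed] (36:1.618)--(1.618,0);
\node at (.66,.38){$\Delta$};
\node[above left] at (36:1){$\zeta$};
\end{tikzpicture}
\caption{Left: the sector for $k=5$, with the letters in bold. Right: the tip of the sector for $k=10$. The dashed lines separate the letters.}\label{fig}
\end{figure}

\begin{lemma}\label{window}
A point $z\in V$ has letter $d$ if and only if it lies in $W$ and its $Q$-letter $j$ is at most $\nu$. In that case the orbit of $z$ reads the word $dc^{\nu-j}$ and arrives at $\hat T_Qz$, whose letter is not $c$.
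\end{lemma}
\begin{proof}
By Lemma \ref{basic}, $F_d=R^{\pm1}\rho=\rho (R')^{\pm1}$, and both $R^{\pm1}$ and $(R')^{\pm1}$ map $\ell_a$ onto $\ell_b$. Hence $F_d\ell_{a+1}=\ell_b$ and $F_d\ell_a=\ell_{b-1}$. So $\rho^\nu F_d$ fixes the point $\ell_a\cap\ell_{a+1}$. Its angle is $2\pi(\nu+1)/K\mp2\pi/k=\pi$. Therefore
\[
F_d=\rho^{-\nu}s.
\]
If $z$ has letter $d$, then $F_dz$ does not see $b$. So $sz$ does not see $a+1$, and $z$ does. As $z$ does not see $a$, it lies in $W$.

Now let $z\in V\cap W$ have $Q$-letter $j$. The view of $sz$ is $[a+1-j,a]$, so that of $F_dz$ is $[b-j,b-1]$. Thus $F_dz\in V$ if and only if $j\le\nu$. In that case the points $\rho^iF_dz$, $0\le i\le\nu-j$, have views contained in $[a+1,b-1]$. They lie in $V$, so they are the successive iterates of $z$. The last one is $\rho^{-j}sz=\hat T_Qz$. Its image by $\rho$ sees $a$, so its letter is not $c$.
\end{proof}

\begin{definition}
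Let $h_k(j)$ be the word $dc^{\nu-j}$ for the first choice of $(a,b,d)$, and let $g_k(j)$ be this word for the second choice:
\[
\begin{array}{c|ccccc}
k&3&4&5&6&10\\\hline
h_k(j)&21^{4-j}&21^{2-j}&32^{6-j}&32^{3-j}&54^{5-j}\\
g_k(j)&&&12^{2-j}&12^{1-j}&34^{3-j}
\end{array}
\]
\end{definition}

\begin{proposition}\label{induction}
\begin{enumerate}
\item We have $X^k_c=\{c^\omega\}\cup h_k(X^K)$. Every code containing the letter $m$ belongs to this set.
\item If $k\ge5$, then $X^k_{c-1}=\{c^\omega\}\cup g_k\big(X^K\cap\{1,\dots,\nu_-\}^{\mathbb Z}\big)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Since $\rho^K$ is the identity, a code containing $c^K$ equals $c^\omega$. Any other code on the letters $c,d$ thus contains $d$ infinitely often in both directions. By Lemma \ref{window}, the points of the orbit with letter $d$ form an orbit of $\hat T_Q$ with $Q$-letters at most $\nu$, and each $Q$-letter $j$ produces the word $dc^{\nu-j}$.

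Conversely, take an orbit of $\hat T_Q$ with $Q$-letters at most $\nu$. Its points have views contained in $[a+1,a+\nu]$, so they lie in $V$. Lemma \ref{window} joins them into an orbit of $\hat T$ with the required code. This proves both equalities.

Finally $\nu_+\ge K/2$, so for the first choice every orbit of $\hat T_Q$ qualifies. A point with letter $m$ lies in $W$, hence on such an orbit.
\end{proof}

\section{Self-similarity of Tabachnikov}\label{sectab}
We now take $k=10$ and study $D=X^{10}_1$.

\subsection{An invariant set}
\begin{lemma}\label{invariant}
A code of $X^{10}$ which contains $1$ or $2$ belongs to $D$.
\end{lemma}
\begin{proof}
Let $j$ be the letter of $z\in V$, and $j'$ that of $\hat T^{-1}z$. The views of the table $P$ from $z$ and from $-z$ are $[1,j']$ and $[1-j,0]$. So $j'\ge3$ means that $z$ sees side $3$, and $j\ge3$ means that $-z$ sees side $-2$. These two sides are opposite. The origin is halfway between their lines, since the axis of symmetry of $P$ through the origin exchanges them. Hence the two conditions are equivalent.
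\end{proof}

\subsection{Dynamics}
\begin{proposition}\label{self}
We have $D=\{1^\omega,2^\omega\}\cup\tau(D)$.
\end{proposition}
\begin{proof}
Views now refer to $Q_2$, see Figure \ref{fig}. The points of $V$ are those which see neither $0$ nor $6$, and $F_2$ subtracts $3$ from views. We use three facts.
\begin{itemize}
\item[(a)] A point of $V$ has letter $2$ if and only if it sees neither $3$ nor $9$. This means that its view is contained in $[7,8]$, $[4,5]$ or $[1,2]$.
\item[(b)] A point $z\in V$ has letter $1$ if and only if it sees $9$. Indeed $F_1z=2-Rz$ has positive imaginary part. So it lies in $V$ exactly when $RF_1z=F_2z$ has negative imaginary part, that is, sees $6$.
\item[(c)] We have $F_1^2=F_2s$, where $s$ is the half-turn about the common vertex of the sides $9$ and $0$. Indeed $F_1z=1-\bar\zeta z$ and $F_2z=1+\bar\zeta-\bar\zeta^2z$ give $F_1^2z=F_2(2\zeta-z)$. The point $\zeta$ is on the line of side $0$, and on that of side $9$ because $F_2\zeta=1$ is real.
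\end{itemize}

Let $\Delta\subset V$ be the set of points with view $\{9\}$ or $[8,9]$. For the opposite orientation of the plane, the points whose view ends at $9$ form a sector of the table $Q_2$, on which the outer billiard map is $s$. Let $G$ be its sector map. Then $\Delta$ consists of the points of this sector whose preceding letter for $G$ is $1$ or $2$. By Lemma \ref{invariant}, $G\Delta=\Delta$, and the set of codes of $G$ on $\Delta$ is $D$.

Let $z\in\Delta$ have letter $j\in\{1,2\}$ for $G$. Then $sz$ has view $[0,j-1]$. By (c), $F_1^2z$ has view $[7,6+j]$, so it lies in $V$. Together with (b), this shows that the orbit of $z$ under $\hat T$ first reads $11$. By (a), a point with view contained in $[7,8]$ reads $222$, which adds $-9\equiv1$ to its view. After $3-j$ such blocks the view is $[10-j,9]$. The point reached is in $\Delta$ and is the image of $sz$ by a rotation of $Q_2$, so it is $Gz$. The word read is $\tau(j)$. Thus the orbits of $\hat T$ which meet $\Delta$ have exactly the codes $\tau(D)$.

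Finally, a nonconstant code of $D$ does not contain $2^{10}$, since $F_2^{10}$ is the identity. So it contains $21$. The point carrying this $1$ sees $9$ by (b), so its predecessor sees $2$. By (a) the view of the predecessor is contained in $[1,2]$. Hence the point lies in $\Delta$.
\end{proof}

Proposition \ref{induction} and Lemma \ref{invariant} express all the other codes in terms of $D$.

\begin{corollary}\label{summary}
For $k\in\{3,4,5,6,10\}$ we have $X^k=X^k_1\cup\dots\cup X^k_{m-1}$. The last set is $\{c^\omega\}\cup h_k(X^K)$, and the others are
\begin{gather*}
X^5_1=\{2^\omega\}\cup g_5(D),\qquad X^6_1=\{1^\omega,2^\omega\},\\
X^{10}_1=D,\qquad X^{10}_2=\{2^\omega,3^\omega\},\qquad X^{10}_3=\{4^\omega\}\cup g_{10}(D\cup\{3^\omega\}).
\end{gather*}
\end{corollary}

\section{Proof of Theorem \ref{languages}}\label{seclang}
\subsection{Square, hexagon and decagon}
First, $D$ is generated by $Z_D=\{\tau^n(1),\tau^n(2):n\ge0\}$. Indeed, for each $n$, Proposition \ref{self} gives
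\[
D=\bigcup_{t<n}\tau^t(\{1^\omega,2^\omega\})\cup\tau^n(D).
\]
A factor of length $n$ of $\tau^n(D)$ lies in $\tau^n(xy)$ for some letters $x,y$. As $xy$ occurs in $\tau(2)^\omega=(11222)^\omega$, that factor occurs in $\tau^{n+1}(2)^\omega$.

Now let $k$ be even, $h=h_k$, $c=m-1$ and $d=m$. Let $X'$ be the set of codes without $d$. By Corollary \ref{summary} it is generated by
\[
Z'=\{1\},\qquad Z'=\{1,2\},\qquad Z'=\{3,4\}\cup Z_D\cup g_{10}(Z_D)
\]
for $k=4,6,10$ respectively, and
\[
X^k=X'\cup h(X^k)=\bigcup_{t\le n}h^t(X')\cup h^{n+1}(X^k).
\]
The sequences of $h^{n+1}(X^k)$ are concatenations of $h^n(c)=d^nc$ and $h^n(d)=d$. Their factors of length $n$ contain at most one $c$, so they occur in $h^n(c)^\omega$. Hence $X^k$ is generated by $Z_k=\bigcup_{t\ge0}h^t(Z')$.

For the decagon this is the statement. For the square and the hexagon it is the statement up to cyclic permutations, because
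\[
h_4^n(1)=2^n1,\qquad h_6^n(2)=3^n2,\qquad h_6^{n+1}(1)=3^{n+1}23^n2.
\]

\subsection{Triangle and pentagon}
The set $X^3$ is generated by $\{1\}\cup h_3(Z_6)$. Since $h_3(1)=2111$ and $h_3(3^n2)=(21)^{n+1}1$, these are the stated words up to cyclic permutations.

The set $X^5$ is generated by $\{2\}\cup g_5(Z_D)\cup h_5(Z_{10})$, and it remains to change notation. On the letters $j$ for which they are defined, the substitutions satisfy
\begin{align*}
\sigma g_5(j)&=112121^{8-3j}=1\cdot g_5\tau(j)\cdot1^{-1},\\
\xi g_5(j)&=232^{5-j}=2\cdot h_5(j)\cdot2^{-1},\\
\psi g_5(j)&=22(322)^{3-j}32=(32)^{-1}\cdot h_5g_{10}(j)\cdot32,\\
\psi h_5(j)&=(322)^{5-j}32=(32)^{-1}\cdot h_5h_{10}(j)\cdot32.
\end{align*}
The conjugating words do not depend on $j$, so these conjugacies extend from letters to words. Write $\sim$ for conjugacy, which for positive words means cyclic permutation. Let $z=\tau^n(j)$ and $y=\sigma^n(g_5(j))$, and recall that $g_5(1)=12$ and $g_5(2)=1$. Then
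\begin{gather*}
g_5(z)\sim y,\qquad h_5h_{10}^tg_{10}(z)\sim\psi^{t+1}(y),\qquad h_5h_{10}^t(z)\sim\psi^t\xi(y),\\
h_5h_{10}^t(3)\sim\psi^t(2223),\qquad h_5h_{10}^t(4)\sim\psi^{t+1}(2).
\end{gather*}
Together with the word $2$, this is the stated list.\qed

\section{Bispecial words}\label{secbisp}
\subsection{Notations}
For a language $L=L(X)$ and $w\in L$, define the \emph{index}
\[
i_L(w)=\#\{(x,y):xwy\in L\}-\#\{x:xw\in L\}-\#\{y:wy\in L\}+1,
\]
where $x,y$ are letters. Put $i_L(w)=0$ if $w\notin L$. The index vanishes unless $w$ is \emph{bispecial}, that is, has at least two extensions on each side. If $p$ is the complexity of $L$, summing the definition gives Cassaigne's formula
\begin{equation}\label{second}
p(n+2)-2p(n+1)+p(n)=\sum_{|w|=n}i_L(w).
\end{equation}
The index is linear in the indicator function of $L$, so
\begin{equation}\label{additive}
i_{L\cup M}=i_L+i_M-i_{L\cap M}.
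\end{equation}

We collect the indices in the formal sum of words
\[
B(X)=\sum_wi_{L(X)}(w)\,w.
\]
Substitutions and concatenations act on such sums term by term. All digits in these sums are letters. For example $B(\{j^\omega\})$ vanishes, and $B(\{1^\omega,2^\omega\})=-\eps$.

Write $B^k_j=B(X^k_j)$. For $1<j<m$, the language of $X^k_j$ meets that of $X^k_1\cup\dots\cup X^k_{j-1}$ in the powers of $j$. So for our five polygons \eqref{additive} gives
\begin{equation}\label{split}
B(X^k)=B^k_1+\dots+B^k_{m-1}.
\end{equation}

\subsection{Effect of an induction}
\begin{lemma}\label{transfer}
Let $Y=Y_1\cup\dots\cup Y_{r-1}$, where $Y_j\subset\{j,j+1\}^{\mathbb Z}$. Assume that all the letters $1,\dots,r$ occur, and that $j^\omega\in Y_{j-1}\cap Y_j$ for $1<j<r$. Let $c,d$ be two distinct letters and $h(j)=dc^{e_j}$, with $e_1>\dots>e_r\ge0$. Then
\[
B\big(\{c^\omega\}\cup h(Y)\big)=-c^{e_1}+\sum_{j=2}^r\Big(c^{e_j}+c^{e_j}\,h\big(B(Y_{j-1})\big)\,dc^{e_j}\Big).
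\]
\end{lemma}
\begin{proof}
Consider first the word $c^n$. The extension $cc^nc$ always occurs. The extensions $dc^nc$ and $cc^nd$ occur exactly when $n<e_1$, and $dc^nd$ occurs exactly when $n$ is one of the $e_j$. So the index is $-1$ for $n=e_1$, it is $1$ for $n=e_2,\dots,e_r$, and it is $0$ otherwise.

Now let $w$ contain $d$, and put $M_j=L(h(Y_j))$. A word of $M_j$ does not contain $c^{e_j+1}$. A word of $M_1\cup\dots\cup M_{j-1}$ does not contain $dc^nd$ with $n<e_j$. So for $1<j<r$ these two languages intersect in the language of $(dc^{e_j})^\omega$, where $w$ is not bispecial. By \eqref{additive}, the index of $w$ is $\sum_ji_{M_j}(w)$.

If $w\in M_j$, we can write $w=c^ph(v)dc^q$ with $v\in L(Y_j)$, in a unique way. If $w$ is bispecial in $M_j$, then both $dc^pd$ and $c^{p+1}$ are in $M_j$. This forces $p=e_{j+1}$, and likewise $q=e_{j+1}$. For these exponents, the occurrences of $w$ in $h(Y_j)$ correspond to those of $v$ in $Y_j$. On each side, the neighbor of $w$ is $c$ if that of $v$ is $j$, and $d$ if that of $v$ is $j+1$. Hence $i_{M_j}(w)=i_{L(Y_j)}(v)$.
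\end{proof}

By Lemma \ref{basic} and Corollary \ref{summary}, the hypotheses hold for the sets $Y_j=X^K_j$ which we use below.

\begin{corollary}\label{BD}
Let $\hat\tau(v)=2^3\tau(v)1^22^3$. Then
\[
B(D)=\sum_{n\ge0}\hat\tau^n\big(\eps+2^3-1^2-2^6\big).
\]
\end{corollary}
\begin{proof}
Let $\alpha:1\mapsto12^5,\ 2\mapsto12^2$ and $\gamma:1\mapsto211,\ 2\mapsto2$. Then $\gamma\alpha(v)\,2=2\,\tau(v)$ for every word $v$. So Proposition \ref{self} reads $D=\{1^\omega\}\cup\gamma(E)$, where $E=\{2^\omega\}\cup\alpha(D)$. Lemma \ref{transfer} with $r=2$ gives
\[
B(E)=-2^5+2^2+2^2\alpha(B(D))12^2,\qquad B(D)=-1^2+\eps+\gamma(B(E))2.
\]
Hence $B(D)=\eps+2^3-1^2-2^6+\hat\tau(B(D))$. As $\hat\tau$ increases lengths, we conclude by iteration.
\end{proof}

\section{Proof of Theorem \ref{complexity}}\label{seccomp}
\subsection{Method}
Let $k$ be even, $c=m-1$ and $d=m$. Apply Lemma \ref{transfer} to $X^k_c=\{c^\omega\}\cup h_k(X^k)$, with $e_j=m-j$. Since $B^6_1=B^{10}_2=-\eps$, we obtain $B^k_c=S_k+\Theta(B^k_c)$, where $\Theta(w)=h_k(w)d$ and
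\begin{align*}
S_4&=\eps-c,\\
S_6&=\eps+c-c^2-cdc,\\
S_{10}&=\eps+c+c^2+c^3-c^4-c^2dc^2+c\,h_{10}(B^{10}_3)\,dc+c^3h_{10}(B(D))\,dc^3.
\end{align*}
The same lemma, applied to $X^{10}_3=\{4^\omega\}\cup g_{10}(X^{10}_1\cup X^{10}_2)$, gives
\[
B^{10}_3=\eps+4-44-3+4\,g_{10}(B(D))\,34.
\]
On a word $w$ in the letters $c,d$, the map $\Theta$ only inserts letters $d$, and their number is
\[
\delta(w)=|w|_c+1.
\]
Therefore $B^k_c=\sum_{t\ge0}\Theta^t(S_k)$, and \emph{each term $w$ of $S_k$ contributes an arithmetic progression of lengths, with first term $|w|$ and difference $\delta(w)$.}

For odd $k$, apply Lemma \ref{transfer} to $h_k$. The word $h_k(k)$, which is the image of the inserted letter, has length $2$. So each progression of the $2k$-gon gives a progression of the $k$-gon with \emph{twice} the difference.

\subsection{Square, hexagon and triangle}
For the triangle, Lemma \ref{transfer} reads
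\[
B(X^3)=1+11-111-11211+1\,h_3(B^6_2)\,21.
\]
In the last term, the four words of $S_6$ give the lengths $3,6,9,11$. Let $b_k(x)$ be the series obtained from $B(X^k)$ by replacing each word $w$ with $x^{|w|}$. By \eqref{split},
\begin{align*}
b_4(x)&=\frac1{1-x}-\frac x{1-x^2}=\frac1{1-x^2},\\
b_6(x)&=-1+\frac1{1-x}+\frac x{1-x^2}-\frac{x^2+x^3}{1-x^3}=\frac x{1-x^2}+\frac x{1-x^3},\\
b_3(x)&=x+x^2-x^3-x^5+\frac{x^3}{1-x^2}+\frac{x^6}{1-x^4}-\frac{x^9+x^{11}}{1-x^6}
=\frac{x^2}{1-x^4}+\frac x{1-x^6}.
\end{align*}
By \eqref{second}, the coefficients are the second differences of $p_4,p_6,p_3$. They have periods $2,6,12$ respectively, and so do the second differences of the three formulas in Theorem \ref{complexity}. It thus suffices to compare the first $4$, $8$ and $14$ values. Starting from $p_k(0)=1$ and $p_k(1)=m$, we find
\begin{align*}
p_4&:\ 1,2,4,6,\\
p_6&:\ 1,3,5,9,13,18,24,31,\\
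p_3&:\ 1,2,3,5,8,11,14,17,21,26,31,36,42,48,
\end{align*}
in agreement with the formulas.

\subsection{Pentagon and decagon}
The sum $S_{10}$ consists of ten isolated words and two copies of $B(D)$. Note that $\delta(c\,h_{10}(u)\,dc)=3+2|u|_3+|u|_4$ for a word $u$ in the letters $3,4$. It follows that, in both copies, a word $v$ of $B(D)$ gives a term whose value of $\delta$ is
\[
\mu(v)=7+4|v|_1+3|v|_2.
\]
So the sum of the numbers $1/\delta(w)$ over the terms of $S_{10}$, with their signs, is
\[
\Lambda=\Big(1+\frac12+\frac13+\frac14-\frac15-\frac15\Big)+\Big(\frac13+\frac14-\frac15-\frac15\Big)+2\sum_v\frac{i_{L(D)}(v)}{\mu(v)}.
\]
The two brackets add up to $28/15$.

The map $\hat\tau$ acts on $(x,y)=(|v|_1,|v|_2)$ by
\[
(x,y)\mapsto(2x+2y+2,\ 6x+3y+6).
\]
Its linear part has eigenvalues $6$ and $-1$, and $7+4x+3y=2$ at its fixed point $(-4/5,-3/5)$. Hence $\mu(\hat\tau^nv)-2$ is a combination of $6^n$ and $(-1)^n$, determined by its first two values:
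\[
\begin{array}{c|c|c|c|l}
v&\text{sign}&\mu(v)&\mu(\hat\tau v)&7\mu(\hat\tau^nv)\\\hline
\eps&+&7&33&36\cdot6^n+14-(-1)^n\\
2^3&+&16&84&96\cdot6^n+14+2(-1)^n\\
1^2&-&15&85&96\cdot6^n+14-5(-1)^n\\
2^6&-&25&135&156\cdot6^n+14+5(-1)^n
\end{array}
\]
By Corollary \ref{BD}, we get $\Lambda=2\beta$.

It remains to count the terms of $B(X^k)$ of length at most $n$. Let $\kappa=1$ for the decagon and $\kappa=2$ for the pentagon. By \eqref{split} and Lemma \ref{transfer}, the terms which do not come from $B^{10}_4$ are finitely many words and finitely many copies of $B(D)$, in which no word is shortened. By Corollary \ref{BD} they contribute $O(\log n)$.

The other terms form one progression for each term $w$ of $S_{10}$, with difference $\kappa\delta(w)$. Its first term lies between $\delta(w)-1$ and $C\delta(w)$ for an absolute constant $C$, since a word $v$ of $B(D)$ gives first terms of size $O(|v|+1)$. So the number of its terms up to $n$ is $n/(\kappa\delta(w))+O(1)$, uniformly in $w$, and is zero if $\delta(w)>n+1$. By the table, only $O(\log n)$ terms $w$ have $\delta(w)\le n+1$, and the sum of $n/\delta(w)$ over the others is $O(1)$.

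Summing \eqref{second} over the lengths up to $n$, we obtain
\[
p_k(n+2)-p_k(n+1)=\frac{\Lambda}{\kappa}\,n+O(\log n)=\frac{2\beta}{\kappa}\,n+O(\log n).
\]
A second summation gives $p_k(n)=\beta n^2/\kappa+O(n\log n)$.\qed

\begin{thebibliography}{BKRT23}
\bibitem[BC09]{BC} N. Bedaride and J. Cassaigne. Outer billiard outside regular polygons. arXiv:0912.5263, 2009. Journal version: \emph{J. London Math. Soc.}, 2011.
\bibitem[BKRT23]{BKRT} A. Belyi, A. Kanel-Belov, Ph. Rukhovich and V. Timorin. Aperiodic points for outer billiards. arXiv:2311.09643, 2023.
\bibitem[Cas97]{Ca} J. Cassaigne. Complexit\'e et facteurs sp\'eciaux. \emph{Bull. Belg. Math. Soc. Simon Stevin}, 4:67--88, 1997.
\bibitem[GS92]{GS} E. Gutkin and N. Sim\'anyi. Dual polygonal billiards and necklace dynamics. \emph{Comm. Math. Phys.}, 143:431--449, 1992.
\bibitem[GT04]{GT} E. Gutkin and S. Tabachnikov. Complexity of piecewise convex transformations in two dimensions, with applications to polygonal billiards. arXiv:math/0412335, 2004.
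\bibitem[Hug15]{Hu} G. H. Hughes. First families of regular polygons. arXiv:1503.05536, 2015.
\bibitem[Klo12]{Kl} K. Klouda. Bispecial factors in circular non-pushy D0L languages. arXiv:1201.1186, 2012.
\bibitem[Mos78]{Mos} J. Moser. Is the solar system stable? \emph{Math. Intelligencer}, 1:65--71, 1978.
\bibitem[Ruk18]{Ru1} Ph. Rukhovich. Outer billiards outside regular decagon: periodicity of almost all orbits and existence of an aperiodic point (in Russian). arXiv:1812.01433, 2018.
\bibitem[Ruk22]{Ru2} Ph. Rukhovich. Outer billiards outside regular polygons: tame case. \emph{Izv. Math.}, 86(3):508--559, 2022.
\bibitem[Tab95]{Ta} S. Tabachnikov. On the dual billiard problem. \emph{Adv. Math.}, 115:221--249, 1995.
\bibitem[VS87]{VS} F. Vivaldi and A. Shaidenko. Global stability of a class of discontinuous dual billiards. \emph{Comm. Math. Phys.}, 110:625--640, 1987.
\end{thebibliography}
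\end{document}
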